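\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\def\OPT{\textsf{OPT}}
\def\SOS{\textsf{SOS}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\newenvironment{proofof}[1]
  {\par\medskip\noindent\textit{Proof of #1.}\ }{\par\medskip}

\begin{document}

\title{Optimal Sum-of-Squares Lower Bounds for Stable Matchings with Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A largest stable matching can be approximated within $(3L-2)/(2L-1)$ in
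polynomial time if ties have size at most $L$, and within $1+(1-1/L)^L$ if,
in addition, only one side has ties. We prove that, for every $L$, the
sum-of-squares hierarchy needs degree linear in the number of agents, and
hence exponential size, to improve on either ratio by any constant. For
unrestricted ties this gives the ratios $3/2$ and $1+1/e$. The lower bounds
use no complexity assumption and hold for preference lists of bounded length.
\end{abstract}

\section{Introduction}

Consider a bipartite graph whose nodes, the \emph{agents}, are men and women.
Every agent ranks its neighbors, and may place several of them in a
\emph{tie}. A matching is \emph{stable} if no two neighbors strictly prefer
each other to their situations in the matching. Stable matchings always
exist~\cite{GS62}, and in the absence of ties they all have the same
size~\cite{GS85}. With ties their sizes vary, and computing a largest one,
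denoted by $\OPT$, is NP-hard~\cite{MIIMM02}.

The best approximation ratio known for this problem is
$3/2$~\cite{Kiraly13,McDermid09,Paluch14}. For ties of size two, an algorithm
of Huang and Kavitha~\cite{HK15} has ratio $4/3$~\cite{CP18}. Koenemann,
Pashkovich and Tofigzade~\cite{KPT20} extended this to $(3L-2)/(2L-1)$ for
ties of size at most $L$. When only one side has ties, Lam and
Plaxton~\cite{LP19} achieve $1+(1-1/L)^L$, which tends to $1+1/e$.

On the negative side, Yanagisawa~\cite{Ya07}, building on~\cite{HIMY07},
showed that the unique games conjecture rules out ratios below $4/3$, and
below $5/4$ for one-sided ties. A recent preprint proves that
conjecture~\cite{OAI-UG}. Under stronger hypotheses, Dudycz, Manurangsi and
Marcinkowski~\cite{DMM21} obtained the bound $3/2$ for unrestricted ties.
The evidence offered in~\cite{KPT20,LP19} for the ratios that depend on $L$
is of another kind: they equal known integrality gaps~\cite{IMY14,LP19} of
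the natural linear program. That program maximizes $\sum_{ab}X_{ab}$ subject
to
\begin{equation}\label{eq:lp}
\begin{gathered}
X_{ab}\ge 0,\qquad \sum_{b'}X_{ab'}\le 1,\qquad \sum_{a'}X_{a'b}\le 1,\\
\sum_{b'\ge_a b}X_{ab'}+\sum_{a'\ge_b a}X_{a'b}-X_{ab}\ge 1
\end{gathered}
\end{equation}
for every edge $ab$, where $\ge_a$ and $\ge_b$ denote weak preference.

Would a stronger relaxation do better? A gap for \eqref{eq:lp} says little
about this, since an instance of constant size is solved exactly by a
constant number of lift-and-project rounds. Hardness via unique games does
not settle it either. Unique games have subexponential
algorithms~\cite{ABS15}, and these are captured by the sum-of-squares
hierarchy at sublinear degree~\cite{BRS11}.

\subsection{Our Contribution}

We answer the question for the sum-of-squares
hierarchy~\cite{Lasserre01,Parrilo00}. Let $\SOS_k$ be the maximum of
$\pE\sum_{ab}X_{ab}$ over all linear functionals $\pE$ on polynomials of
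degree at most $k$ that satisfy
\[
\pE\,1=1,\qquad \pE\,(X_{ab}^2-X_{ab})\,p=0,\qquad
\pE\,g_1\cdots g_i\,p^2\ge 0
\]
whenever the argument has degree at most $k$. Here $p$ is any polynomial,
$i\ge0$, and $g_1\ge0,\dots,g_i\ge0$ are any of the
constraints~\eqref{eq:lp}. The value $\SOS_k$ is an upper bound on $|\OPT|$.

\begin{theorem}\label{thm:main}
For every $L\ge2$ and $\varepsilon>0$ there are $c>0$ and infinitely many
instances, with ties of size at most $L$ and preference lists of length at
most $1/c$, such that
\[
\SOS_{cn}\ \ge\ \Bigl(\frac{3L-2}{2L-1}-\varepsilon\Bigr)\,|\OPT|\,,
\]
where $n$ is the number of agents. The same holds with the ratio
$1+(1-1/L)^L$ for instances in which only women have ties.
\end{theorem}

Thus the guarantees of~\cite{KPT20,LP19} cannot be improved by comparison
with any sum-of-squares relaxation of subexponential size. Taking $L$ large
shows the same for $3/2$ and $1+1/e$. To our knowledge, no gap matching these
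ratios was known for any such hierarchy. Our instances also give a lower
bound in a second model.

\begin{theorem}\label{thm:query}
Fix $L\ge2$ and a factor smaller than $(3L-2)/(2L-1)$. Suppose a randomized
algorithm estimates $|\OPT|$ within this factor, with probability $2/3$, on
instances with ties of size at most $L$. Then it must read the lists of
$\Omega(n)$ agents, even if all lists have bounded length. The same holds
with $1+(1-1/L)^L$ if only women have ties.
\end{theorem}

Neither theorem bounds the running time of arbitrary algorithms by more than
a linear function, and the constants we obtain are very poor.

The closest earlier work is the recent proof that vertex cover is NP-hard to
approximate below two~\cite{OAI-VC}. We take several ideas from it. A point
is a sum of random weights over $d$ positions, a norm is defined by
compatible labels, and a feasible solution yields a Lipschitz function. That
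function is decoded into short lists by an orthogonality estimate applied to
a small batch of positions. Lemma~\ref{lem:lipschitz} follows this plan.
However, \cite{OAI-VC} samples an independent constraint for every pair of
positions. This turns $N$ constraints into $N^{\binom d2}$ tuples, so the
degree lower bound it could give is only a small power of the instance size.

To reach linear degree we work on a bounded-degree high-dimensional expander.
Such complexes were used for sum-of-squares lower bounds
in~\cite{DFHT21,HL22}. The decoding of~\cite{OAI-VC} is not available there,
because all local views of our constraint system are satisfiable. Our main
technical step, Lemma~\ref{lem:rigid}, replaces it by showing that values on
which two positions agree come from global lists.

The second new step is the passage to stable matchings. As
in~\cite{HIMY07,Ya07,DMM21}, agents are given private partners whose use is
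restricted by additional edges. A stable matching may use these edges and
thereby move partners across the instance. We rank them by length, which
makes this movement harmless and leaves the size of ties unchanged.

\section{Instances with Ties of Size up to $L$}\label{sec:construction}

We write $[k]=\{1,\dots,k\}$. Random objects are uniform unless stated
otherwise. The construction involves several constants, which are fixed in
Section~\ref{sec:constants}. ``Bounded'' means bounded in terms of these.

\subsection{Templates}

A \emph{template} $H$ is a bipartite graph on $A\cup B$, with $|A|=|B|$ and
no isolated nodes, together with the following data.
\begin{itemize}
\item A partition of $B$ into \emph{levels} $B_1,\dots,B_r$.
\item A finite group $\Gamma$ that acts on $H$ by automorphisms, preserves
  each level, and is transitive on $A$.
\item A matching $M_0$ that \emph{covers} every edge $ab$ with $b\in B_i$.
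  This means that $b$ is matched, or $a$ is matched into
  $B_1\cup\dots\cup B_i$.
\end{itemize}
Every translate $\gamma M_0$ then also covers all edges. We put
$\val(H)=2-|M_0|/|A|$. The next two templates are symmetric counterparts of
the gap instances of~\cite{IMY14,LP19}.

\begin{example}\label{ex:two}
Let $A$ and $B$ be two copies of the family of $(L-1)$-subsets of $[2L-1]$.
Join disjoint sets, use one level, and let $\Gamma$ be the symmetric group of
$[2L-1]$. All degrees equal $L$. Let $M_0$ match each $S\subseteq[2L-2]$ to
$[2L-2]\setminus S$. Two unmatched sets both contain $2L-1$, so all edges are
covered. As $|M_0|/|A|=L/(2L-1)$, we get $\val(H)=(3L-2)/(2L-1)$.
\end{example}

\begin{example}\label{ex:one}
Let $A=\Gamma=\mathbb Z_L^L$, and for $i\in[L]$ let $B_i$ be the set of
axis-parallel lines in direction $i$. Join a point to the lines through it.
A point has one neighbor per level, and a line has $L$ neighbors. If a point
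has a zero coordinate, let $M_0$ match it to its line in the direction of the
first such coordinate. Suppose $a$ is not matched into
$B_1\cup\dots\cup B_i$. Then its line in direction $i$ is matched to the
point obtained by setting $a_i$ to zero. So all edges are covered, and
$\val(H)=1+(1-1/L)^L$.
\end{example}

\subsection{The linear system}

We use the complexes of Kaufman and Oppenheim~\cite[Section~1.1]{KO}. For
every $D\ge3$ and $\lambda_0>0$ they give a number $Q$ and arbitrarily large
pure $D$-partite simplicial complexes with two properties. Every vertex lies
in exactly $Q$ maximal faces. In the link of every face with at most $D-2$
vertices, including the empty face, the random walk induced by the uniform
distribution on maximal faces has second largest eigenvalue at
most~$\lambda_0$.

Take such a complex with $\lambda_0=\lambda/D^3$. Let $U$ be its vertex set
and $\mathcal F$ its set of maximal faces, from now on just \emph{faces}.
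Put $N=|\mathcal F|$. We call the parts \emph{colors}, and write $\tau_z$ for
the vertex of color $z\in[D]$ in the face $\tau$. The following consequence
of expansion is known~\cite{DD19}; we include the short proof.

\begin{lemma}\label{lem:cov}
Let $I,J,S\subseteq[D]$ be disjoint, and condition a random face $\tau$ on
any value of $\tau_S$. If $g$ depends only on $\tau_I$ and $g'$ only on
$\tau_J$, then $|\Cov(g,g')|\le\lambda\sqrt{\Var g\cdot\Var g'}$.
\end{lemma}
\begin{proof}
Let $\rho(I,J)$ be the largest correlation under any such conditioning. For
single colors, normalize $g,g'$ to mean zero and variance one. View them as
one function on the link, equal to zero on the other colors. Its Rayleigh
quotient is $\Cov(g,g')/(D-|S|-1)$, so $\rho(I,J)\le D\lambda_0$. For
$i\in I$ we have
\[
\Cov(g,g')=\Cov(\E[g\mid\tau_i],g')+\E\Cov(g,g'\mid\tau_i)\,,
\]
and so $\rho(I,J)\le\rho(\{i\},J)+\rho(I\setminus\{i\},J)$. By symmetry and
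induction, $\rho(I,J)\le|I||J|D\lambda_0\le\lambda$.
\qed
\end{proof}

Let $\mathcal E$ be the multigraph on $U$ with one edge $(\tau,\{z,z'\})$
from $\tau_z$ to $\tau_{z'}$ for every face $\tau$ and pair of distinct
colors $z,z'$. It is regular of degree $\Delta=Q(D-1)$. Put
$m=\lfloor4\lambda\Delta\rfloor$, and let $\F$ be a finite field of
characteristic two with $|\F|\ge\Delta$.

Each $u\in U$ carries a \emph{block} of variables $x_u\in\F^m$, which we read
as a polynomial of degree less than $m$. Fix distinct points
$\omega_{u,e}\in\F$ for the edges $e$ at $u$. Given $y\in\F^{\mathcal E}$,
the \emph{equation} of an edge $e=uu'$ is
\[
x_u(\omega_{u,e})+x_{u'}(\omega_{u',e})=y_e\,.
\]
For $\chi\in\F^{\mathcal E}$, let $\partial\chi$ be the linear combination of
the left-hand sides with coefficients $\chi$. Let $S(\chi)$ be the set of
endpoints of edges with $\chi_e\neq0$. For a linear form $\varphi$, let
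$|\varphi|$ be the number of blocks it involves. Put $W=\lambda N/Q$. The
next lemma is the usual distance argument for expander codes~\cite{SS96}.

\begin{lemma}\label{lem:expansion}
If $|S(\chi)|\le W$, then $|\partial\chi|\ge|S(\chi)|/2$.
\end{lemma}
\begin{proof}
Write $S=S(\chi)$ and $\sigma_z=\Pr[\tau_z\in S]\le\lambda$. By
Lemma~\ref{lem:cov}, the number of edges inside $S$ is at most
\[
N\sum_{z<z'}\bigl(\sigma_z\sigma_{z'}+\lambda\sqrt{\sigma_z\sigma_{z'}}\bigr)
\le\lambda N\sum_{z<z'}(\sigma_z+\sigma_{z'})=\lambda\Delta|S|\,.
\]
Hence at least half of the vertices of $S$ meet between $1$ and $m$ edges
with $\chi_e\ne0$. Evaluations at up to $m$ distinct points are linearly
independent, so $\partial\chi$ involves the blocks of these vertices.
\qed
\end{proof}

\subsection{How positions see the system}

There are $d$ \emph{positions}. A \emph{pattern} is a pair $P=(\kappa,\pi)$
of maps
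\[
\kappa:[d]\times[t]\to[D]\,,\qquad\pi:[d]\times[d]\to[t]\,.
\]
We call $\kappa(j,\cdot)$ the \emph{bag} of position $j$, and $\pi(k,j)$ the
\emph{pointer} of $k$ into that bag. It points to the color
$z_{jk}=\kappa(j,\pi(k,j))$. Let $\Omega$ be the set of patterns. A
\emph{seed} is a pair $(\tau,P)\in\mathcal F\times\Omega$.

Position $k$ has $t+d$ \emph{slots}, with the colors $\kappa(k,i)$ for
$i\in[t]$ and $z_{jk}$ for $j\in[d]$. An \emph{answer} $\alpha$ puts a value
from $\F^m$ into each slot. We write $\alpha(i)$ and $\alpha[j]$ for its
values in the two kinds of slots, and $\Sigma$ for the set of answers. Given
a seed, an assignment $x$ determines the answer $\alpha_k(x)$ that puts
$x_{\tau_z}$ into every slot of color $z$.

Answers $\alpha$ and $\beta$ at positions $j\ne k$ are \emph{compatible} for
the seed $(\tau,P)$ if
\[
\alpha(\pi(k,j))=\beta[j]\,,\qquad\beta(\pi(j,k))=\alpha[k]\,,
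\]
and, when $z_{jk}\ne z_{kj}$, these two values satisfy the equation of the
edge $(\tau,\{z_{jk},z_{kj}\})$. If $x$ satisfies all equations of $\tau$,
then the answers $\alpha_k(x)$ are pairwise compatible.

A pattern can be changed by two kinds of \emph{steps} at a position $w$.

\medskip\noindent
{\bf Bag step.} Redraw the entries of the bag of $w$ to which no pointer
points.

\medskip\noindent
{\bf Pointer step.} Redraw the pointers $\pi(w,\cdot)$.

\medskip\noindent
In both cases only the slots of $w$ change color. Each of the $2d$ types of
step partitions $\Omega$ into classes, and a random step leads to a uniform
member of the current class.

\subsection{The space of gadgets}

Let $\mathcal W$ be the set of midpoints of the $n_0\ge2$ equal subintervals
of $[-1,1]$. A \emph{point} is a triple $v=(\tau,P,s)$, where $(\tau,P)$ is a
seed and $s=(s_1,\dots,s_d)$ consists of \emph{weights}
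$s_j:\Sigma\times\Gamma\to\mathcal W$. Let $V$ be the set of points. The
group $\Gamma$ acts on $V$ by fixing the seed and setting
$(\gamma s)_j(\alpha,\gamma')=s_j(\alpha,\gamma^{-1}\gamma')$. For a given
seed let
\[
\|s-s'\|=\max\Bigl|\sum_{j\in J}
  \bigl(s_j(\alpha_j,\gamma)-s'_j(\alpha_j,\gamma)\bigr)\Bigr|\,,
\]
where the maximum is over $\gamma\in\Gamma$, $J\subseteq[d]$, and pairwise
compatible answers $(\alpha_j)_{j\in J}$. We allow the following \emph{moves}
from $(\tau,P,s)$, where $\mu>0$ is a constant.
\begin{enumerate}[label=(M\arabic*), leftmargin=*]
\item Replace $\tau$ by a face with the same vertices in the colors
  $\im\kappa$. This has length $0$.
\item Change $P$ by one step. This has length $2\mu$.
\item Replace $s$ by any $s'$. This has length $\mu\|s-s'\|$.
\end{enumerate}
Let $\dist(v,v')$ be the least total length of a sequence of moves from $v$
to $v'$. It is symmetric and $\Gamma$-invariant, and its finite values are
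multiples of $2\mu/n_0$.

\begin{remark}\label{rem:local}
Call two faces adjacent if they share a vertex. Let $\mathcal N(\tau)$ be the
set of faces at most $1+1/(2\mu)$ adjacencies away from $\tau$. This set has
bounded size. Every sequence of moves of total length at most $1$ that starts
at a point with face $\tau$ stays within $\mathcal N(\tau)$.
\end{remark}
\begin{proof}
There are at most $1/(2\mu)$ moves (M2). While the pattern is unchanged, all
visited faces share their vertex of color $\kappa(1,1)$.
\qed
\end{proof}

\subsection{How men and women rank}

For each point $v$ we create a \emph{gadget}. It consists of \emph{core men}
$(v,a)$ for $a\in A$, \emph{core women} $(v,b)$ for $b\in B$, and one
\emph{private partner} of the opposite sex for each of these. A private
partner finds only its own core agent acceptable. The number of agents is
$n=4|A||V|=\Theta(N)$.

A pair formed by a core man $(v,a)$ and a core woman $(v',b)$ has the level
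of $b$, and has \emph{length}
\[
\min\{\dist(\gamma v,v'):\gamma\in\Gamma,\ \gamma a\text{ is adjacent to }
b\text{ in }H\}\,.
\]
Define the \emph{scales} $\rho_p=\delta^{\,rq-p}$ for $p=0,\dots,rq$. The
pair is a \emph{core edge} if $v=v'$ and $ab$ is an edge of $H$. Otherwise it
is a \emph{cross edge} if it has level $i$ and length at most $\rho_{iq}$.
All these edges have length at most $1$, and core edges have length $0$.

By Remark~\ref{rem:local}, the edges lie in a graph of bounded degree that
does not depend on $y$. Give the edges of that graph \emph{tags} from a
bounded ordered set, so that adjacent edges have different tags. Cross edges
are compared by length, shorter first, and then by tag. The preferences are
as follows.
\begin{itemize}
\item A core man lists his core edges of level $1$ in one tie, followed by
  his cross edges of level $1$ in strict order. He continues in the same way
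  with levels $2,\dots,r$, and lists his private partner last.
\item A core woman lists her core edges in one tie, then her cross edges in
  strict order, and then her private partner.
\end{itemize}
This defines the instance $I_y$. Its lists have bounded length. For
Examples~\ref{ex:two} and~\ref{ex:one} its ties have size at most $L$, and in
the second example the men have none.

\subsection{The constants}\label{sec:constants}

Given the template and $\delta\in(0,1)$, we choose the constants in the
following order. None of them depends on $N$ or $y$.
\begin{enumerate}
\item Put $q=\lceil1/\delta\rceil$ and $R=1/\rho_0$. Take $T\ge1$ large
  enough for Lemma~\ref{lem:labels}; this depends only on $\delta$ and
  $|\Gamma|$.
\item Put $\xi=(\delta/(4|\Gamma|RT))^2$, $h=\lceil1/\xi\rceil$ and
  $\eta=\xi^3/(4h^2)$. Take $n_0$ and $K$ from Lemma~\ref{lem:junta}; they
  depend only on $\xi$.
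\item Take $d\ge\max\{T^2,\,h/\xi,\,1+8K^2/\eta\}$ and put $\mu=T/\sqrt d$.
\item Put $\theta=\eta/(24dK)$. Take $t>d^2/\theta^2$ and $D>dt^2/\theta^2$.
\item Put $\lambda_1=\eta/(4K|\Omega|)$,
  $\ell=\lceil d^2|\Omega|K/\lambda_1\rceil$ and
  $\lambda=\eta/(16\ell)\le\lambda_1$.
\item Now $Q$, $\Delta$ and $m$ are determined. Take $\F$ so large that also
  $|\F|^{\eta/2}\ge4\ell^{2\eta}$.
\end{enumerate}
Throughout, $N$ is assumed to be sufficiently large.

\section{Tight Analysis}

\subsection{Analytical techniques}

A gadget has a matching of size $\val(H)|A|$ for each $\gamma\in\Gamma$: take
$\gamma M_0$, and give the remaining core agents their private partners. A
solution of the linear system tells almost every gadget which $\gamma$ to
use, in such a way that no cross edge blocks. Sum-of-squares of linear degree
cannot tell that the system has no solution, and so it believes in a stable
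matching of size about $\val(H)|A||V|$.

For random $y$, on the other hand, every Lipschitz function on $V$ is nearly
invariant under $\Gamma$. We apply this to the distance from the set of women
who take their private partners. Near such women all men must be matched to
nearby core women. As there are equally many core men and core women, few
women can be spared, and every stable matching has size about $|A||V|$.

\subsection{The integrality gap}

\begin{definition}
The vector $y$ is \emph{sound} if the following holds for all sets
$\Xi(u)\subseteq\F^m$, $u\in U$, of size at most $\ell$. At most an
$\eta$-fraction of the edges $uu'\in\mathcal E$ have their equation satisfied
by some pair in $\Xi(u)\times\Xi(u')$.
\end{definition}

\begin{lemma}\label{lem:sound}
A random $y$ is sound with probability at least $1-2^{-|\mathcal E|}$.
\end{lemma}
\begin{proof}
It suffices to consider nonempty sets, for which there are at most
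$|\F|^{m\ell|U|}\le|\F|^{8\lambda\ell|\mathcal E|}=|\F|^{\eta|\mathcal E|/2}$
choices. For a fixed choice, the edges are satisfied independently, each with
probability at most $\ell^2/|\F|\le1$. So the failure probability is at most
\[
|\F|^{\eta|\mathcal E|/2}\;2^{|\mathcal E|}\,
(\ell^2/|\F|)^{\eta|\mathcal E|}\le2^{-|\mathcal E|}\,.
\]
\qed
\end{proof}

The next two lemmas bound the relaxation from below and the optimum from
above. They are proved in Sections~\ref{sec:sos} and~\ref{sec:opt}.

\begin{lemma}\label{lem:complete}
There is a constant $c>0$ such that, for every $y$, the instance $I_y$ has
$\SOS_{cn}\ge(1-\delta)\val(H)|A||V|$. If the linear system has a solution,
then the same bound holds for $|\OPT|$.
\end{lemma}

\begin{lemma}\label{lem:small}
If $y$ is sound, then $I_y$ has $|\OPT|\le(1+3\delta|A|)\,|A||V|$.
\end{lemma}

Both theorems follow from these.

\begin{proofof}{Theorem~\ref{thm:main}}
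For a sound $y$ we obtain
\[
\frac{\SOS_{cn}}{|\OPT|}\ge\frac{1-\delta}{1+3\delta|A|}\,\val(H)\,.
\]
Use the templates of Examples~\ref{ex:two} and~\ref{ex:one} with $\delta$
small, and decrease $c$ so that $1/c$ bounds the length of the lists.
\qed
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:query}}
We argue as in~\cite{BOT02}. Draw $y$ either uniformly, or as the vector of
left-hand sides at a uniform assignment $x$. By
Lemmas~\ref{lem:sound}--\ref{lem:small}, for small $\delta$ a correct
estimate distinguishes the two cases, except with probability
$2^{-|\mathcal E|}$. By Remark~\ref{rem:local}, the list of an agent is
determined by a fixed bounded set of coordinates of $y$. By
Lemma~\ref{lem:expansion}, the left-hand sides of any set of at most $W/2$
equations are linearly independent. So the corresponding coordinates of $y$
are uniform in both cases. Hence, if an algorithm reads fewer than $c'n$
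lists for a small constant $c'>0$, each transcript has the same probability
in both cases.
\qed
\end{proofof}

\subsection{The value of the relaxation}\label{sec:sos}

A real function of $x$ has \emph{degree} at most $k$ if it is a sum of
functions that each depend on at most $k$ blocks. It is \emph{local} if it
depends on a bounded number of blocks. The next lemma is the construction of
Grigoriev~\cite{Grigoriev01} and Schoenebeck~\cite{Schoenebeck08}.

\begin{lemma}\label{lem:pseudo}
For every $y$ there is a linear functional $\pE$ on the functions of degree
at most $W/8$ with the following properties. We have $\pE\,1=1$, and
$\pE\,p^2\ge0$ if $p$ has degree at most $W/16$. If $p$ has degree at most
$W/8-2$ and $e\in\mathcal E$, then
$\pE\bigl[p\cdot\one\{x\text{ satisfies }e\}\bigr]=\pE\,p$.
\end{lemma}
\begin{proof}
Let $\Tr:\F\to\F_2$ be the trace. The characters
$\psi_\varphi(x)=(-1)^{\Tr\varphi(x)}$ with $|\varphi|\le k$ form a basis of
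the functions of degree at most $k$. Call $\chi$ \emph{short} if
$|S(\chi)|\le W/4$. By Lemma~\ref{lem:expansion}, a linear form equals
$\partial\chi$ for at most one short $\chi$. The same lemma gives a closure
property: if $\chi,\chi'$ are short and
$|\partial\chi+\partial\chi'|\le W/8$, then $\chi+\chi'$ is short.

For $|\varphi|\le W/8$, put $\pE\psi_\varphi=(-1)^{\Tr\langle\chi,y\rangle}$
if $\varphi=\partial\chi$ with $\chi$ short, and $\pE\psi_\varphi=0$
otherwise. Call forms $\varphi,\varphi'$ with
$|\varphi|,|\varphi'|\le W/16$ equivalent if
$\pE\psi_{\varphi+\varphi'}\ne0$. By closure, this is an equivalence
relation, and within the class of $\varphi_0$ we have
$\pE\psi_{\varphi+\varphi'}=
\pE\psi_{\varphi+\varphi_0}\cdot\pE\psi_{\varphi'+\varphi_0}$.
Hence $\pE\,p^2$ is a sum of squares, one for each class.

Finally, the indicator that $x$ satisfies $e$ is the average of
$(-1)^{\Tr(\zeta y_e)}\psi_{\partial(\zeta\one_e)}$ over $\zeta\in\F$. By
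closure, multiplying $\psi_\varphi$ by any of these terms does not change
$\pE\psi_\varphi$.
\qed
\end{proof}

For a point $v=(\tau,P,s)$ and an assignment $x$, define
\[
Z_v(\gamma)=\mu\sum_{j\in[d]}s_j(\alpha_j(x),\gamma)
\qquad(\gamma\in\Gamma)\,.
\]
The \emph{label} $\lab(v)\in\Gamma$ is the maximizer of $Z_v$, with ties
broken by a fixed order. We call $v$ \emph{clear} if the maximum exceeds all
other coordinates by more than $2$. We call it \emph{good} if, moreover, $x$
satisfies all equations of the faces in $\mathcal N(\tau)$. The label and
both properties are local functions of $x$.

\begin{lemma}\label{lem:labels}
Fix $x$. For every seed, at least a $(1-\delta)$-fraction of its points are
clear. If $v$ is good and $\dist(\gamma v,v')\le1$, then
$\lab(v')=\gamma\lab(v)$.
\end{lemma}
\begin{proof}
For $\gamma\ne\gamma'$, the difference $Z_v(\gamma)-Z_v(\gamma')$ is $\mu$
times a sum of $2d$ independent symmetric variables in $[-1,1]$, each of
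variance at least $1/4$. Its standard deviation is at least $T/\sqrt2$. By
the Berry--Esseen theorem, it lies in $[-2,2]$ with probability
$O(1/T+1/\sqrt d)=O(1/T)$. The first claim follows for $T$ large.

For the second claim, note that $\gamma v$ is good and has label
$\gamma\lab(v)$. Follow a shortest sequence of moves from $\gamma v$ to $v'$.
It stays within $\mathcal N(\tau)$, so the answers $\alpha_j(x)$ are pairwise
compatible throughout. A move (M1) changes no answer, and a move (M2) changes
at most one. Thus every move changes each coordinate of $Z$ by at most its
length, and the maximizer stays the same.
\qed
\end{proof}

\begin{proofof}{Lemma~\ref{lem:complete}}
Fix $x$, and call the core edges of $\lab(v)M_0$ in each gadget $v$
\emph{chosen}. Rank the core and cross edges by level, then by kind (chosen,
other core, cross), then by length, and then by tag. Rank the private edges
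last. Adjacent edges have different ranks, the ranking refines the
preferences of every agent, and the number of ranks is bounded.

For $Y\subseteq V$, keep only the gadgets in $Y$, and let $M(Y)$ be the
greedy matching for this ranking. It is stable for the refined preferences.
In particular, $M(V)$ is a stable matching of $I_y$ for every $x$. Since the
number of ranks is bounded, whether an edge belongs to $M(Y)$ depends only on
the presence and the labels of the gadgets within a bounded number of edges
from it. So $X_{ab}(x)=\one\{ab\in M(V)\}$ is local.

Substitute these functions into the functional of Lemma~\ref{lem:pseudo}.
They are $0/1$-valued. Every constraint $g\ge0$ in \eqref{eq:lp} becomes a
nonnegative local function, and hence the square of a local function.
Therefore we obtain a feasible solution of $\SOS_{cn}$ for a constant $c>0$.
It remains to bound $\pE|M(V)|$.

Let $Y_0$ be the set of good points. In the gadgets of $Y_0$, take the chosen
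edges, and match all other core agents to their private partners. We claim
that this matching is stable for the refined preferences on $Y_0$. No core
edge blocks, because the translates of $M_0$ cover all edges of $H$, and no
private edge blocks. Consider a cross edge of level $i$ from $(v,a)$ to
$(v',b)$. Take $\gamma$ such that $\gamma a$ is adjacent to $b$ and
$\dist(\gamma v,v')\le1$. Then $\lab(v')=\gamma\lab(v)$ by
Lemma~\ref{lem:labels}. Since $\lab(v')M_0$ covers the edge between
$\gamma a$ and $b$, either $(v',b)$ has a chosen edge, or $(v,a)$ has a
chosen edge of level at most $i$. So the cross edge does not block. With
strict preferences all stable matchings have equal size, and thus
$|M(Y_0)|=\val(H)|A||Y_0|$.

Enumerate $V$ as $v_1,v_2,\dots$, and put $Y_i=Y_0\cup\{v_1,\dots,v_i\}$.
Then, as functions of $x$,
\begin{equation}\label{eq:telescope}
|M(V)|=\val(H)|A||Y_0|+\sum_{i}\bigl(|M(Y_i)|-|M(Y_{i-1})|\bigr)\,.
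\end{equation}
With strict preferences, adding an agent makes nobody on the other side worse
off in the man-optimal stable matching~\cite{GS85}, and so does not decrease
its size. Hence each term of the sum is nonnegative. It is also local, since
only edges close to the gadget $v_i$ can change. So $\pE$ is nonnegative on
each term.

By Lemma~\ref{lem:pseudo}, $\pE\,\one\{v\text{ is good}\}=
\pE\,\one\{v\text{ is clear}\}$. For each seed, the fraction of clear points
is a local function that is always at least $1-\delta$. Thus
$\pE|Y_0|\ge(1-\delta)|V|$, which proves the first claim. If $x$ solves the
system, then all clear points are good, and \eqref{eq:telescope} proves the
second.
\qed
\end{proofof}

\subsection{Sizes of stable matchings}\label{sec:opt}

For $f:V\to\mathbb R$ let
$\osc_f(v)=\max_{\gamma,\gamma'}|f(\gamma v)-f(\gamma'v)|$. We postpone the
proof of the following lemma to Section~\ref{sec:lipschitz}.

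\begin{lemma}\label{lem:lipschitz}
If $y$ is sound and $|f(v)-f(v')|\le R\cdot\dist(v,v')$ for all $v,v'$, then
$\E_v\osc_f(v)\le\delta$.
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:small}}
Let $M$ be a stable matching. Fix $b\in B_i$, and let $J$ be the set of
points $v$ such that $(v,b)$ is matched to her private partner. We show that
\begin{equation}\label{eq:J}
|J|\le3\delta|A||V|\,.
\end{equation}
Every edge of $M$ contains either a core man or the private partner of a core
woman, so summing \eqref{eq:J} over $b$ proves the lemma.

Assume $J\ne\varnothing$. Choose $p\in\{(i-1)q+1,\dots,iq\}$ such that at
most $|A||V|/q\le\delta|A||V|$ edges of $M$ have level $i$ and length in
$(\rho_{p-1},\rho_p]$. Call the men on these edges \emph{exceptional}. Put
\[
f(v)=\max\{0,\,1-\dist(v,J)/\rho_p\}\,.
\]
This function satisfies the hypothesis of Lemma~\ref{lem:lipschitz}. For each
$a\in A$ fix $\gamma_a\in\Gamma$ such that $\gamma_aa$ is adjacent to $b$.

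Consider a core man $(v,a)$ with $f(\gamma_av)>0$. He has an edge of level
$i$ and length less than $\rho_p$ to a woman $(v',b)$ with $v'\in J$. She
strictly prefers him to her partner, so he weakly prefers his partner to her.
His edge in $M$ therefore has level less than $i$, or has level $i$ and
length less than $\rho_p$. Edges of level less than $i$ have length at most
$\rho_{(i-1)q}\le\rho_{p-1}$. So, unless he is exceptional, he is matched to
a core woman $(v'',b'')$ with
$\dist(\gamma v,v'')\le\rho_{p-1}=\delta\rho_p$ for some $\gamma$. Then
\[
f(\gamma_av)\le f(\gamma v)+\osc_f(v)\le f(v'')+\delta+\osc_f(v)\,.
\]

Now sum $f(\gamma_av)$ over all core men, bounding the term of an exceptional
man by $1$. The partners $(v'',b'')$ are distinct. They do not include the
women in $J\times\{b\}$, and $f=1$ on $J$. Hence
\[
|A|\sum_vf(v)\le|B|\sum_vf(v)-|J|+2\delta|A||V|+|A|\sum_v\osc_f(v)\,.
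\]
Since $|A|=|B|$, Lemma~\ref{lem:lipschitz} gives \eqref{eq:J}.
\qed
\end{proofof}

\subsection{Lipschitz functions and lists of answers}\label{sec:lipschitz}

We decode a Lipschitz function into lists of answers of the following kind.

\begin{definition}
Sets $\Lambda_j(\tau,P)\subseteq\Lambda_j^+(\tau,P)\subseteq\Sigma$, given
for all seeds and positions, form a \emph{steady family} if the following
hold.
\begin{enumerate}[label=\textup{(S\arabic*)}, leftmargin=*]
\item Each set has at most $K$ elements.
\item The sets depend on $\tau$ only through its vertices with colors in
  $\im\kappa$.
\item If $P'$ arises from $P$ by one step, then
  $\Lambda_j(\tau,P)\subseteq\Lambda_j^+(\tau,P')$ for all but at most $K$
  positions $j$.
\end{enumerate}
\end{definition}

The next lemma is where the bounded-degree structure is handled. Its proof is
given in Section~\ref{sec:rigid}.

\begin{lemma}\label{lem:incompatible}
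Let $y$ be sound, and fix a steady family. For a random seed and random
distinct positions $j,k$, the probability that $\Lambda_j\times\Lambda_k$
contains a compatible pair is at most $4\eta$.
\end{lemma}

To find lists we use a theorem of Austin~\cite[Theorem~1.1]{Austin16}. For
every $\epsilon>0$ there is $q_0$ such that, in every dimension, each
function on a cube $[-1,1]^I$ that is $1$-Lipschitz for the maximum norm is
within $\epsilon$ in $L^1$ of its conditional expectation on some $q_0$
coordinates. For a function $g$ on $\mathcal W^{\Sigma\times\Gamma}$ and
$S\subseteq\Sigma$, we write $\E[g\mid S]$ for the conditional expectation on
the coordinates in $S\times\Gamma$.

\begin{lemma}\label{lem:junta}
There are $n_0$ and $K$, depending only on $\xi$, with the following
property. To every $g:\mathcal W^{\Sigma\times\Gamma}\to\mathbb R$ that has
mean zero and is $1$-Lipschitz for the maximum norm, one can assign sets
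$\Lambda(g)\subseteq\Lambda^+(g)\subseteq\Sigma$ of size at most $K$ such
that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|g-\E[g\mid\Lambda(g)]\|_2^2\le\xi$, and
\item $\Lambda(g)\subseteq\Lambda^+(g')$ whenever $\|g-g'\|_2^2\le4/K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The range of $g$ has length at most $2$, so $\|g\|_2\le1$. Take
$n_0\ge12/\xi$. Extend $g$ to a $1$-Lipschitz function on the cube, and apply
Austin's theorem with $\epsilon=1/n_0$. Rounding to $\mathcal W$ changes the
function by at most $1/n_0$. We get $S\subseteq\Sigma$ with $|S|\le q_0$ and
$\|g-\E[g\mid S]\|_1\le3/n_0$. Hence
$\|g-\E[g\mid S]\|_2^2\le6/n_0\le\xi/2$.

Let $g=\sum_{S'\subseteq\Sigma}g_{S'}$ be the orthogonal (Efron--Stein)
decomposition with respect to the independent groups of coordinates
$\{\alpha\}\times\Gamma$. Put
\[
I_\alpha(g)=\Bigl\|\sum_{S'\ni\alpha,\ |S'|\le q_0}g_{S'}\Bigr\|_2\,.
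\]
Then $\sum_\alpha I_\alpha(g)^2\le q_0$ and
$|I_\alpha(g)-I_\alpha(g')|\le\|g-g'\|_2$. With $\zeta^2=\xi/(8q_0)$, define
\[
\Lambda(g)=\{\alpha:I_\alpha(g)\ge2\zeta\}\,,\qquad
\Lambda^+(g)=\{\alpha:I_\alpha(g)\ge\zeta\}\,.
\]
The size bound and (ii) hold for $K=\lceil\max\{q_0,4\}/\zeta^2\rceil$. For
(i), note that
\[
\|\E[g\mid S]-\E[g\mid S\cap\Lambda(g)]\|_2^2
\le\sum_{\alpha\in S\setminus\Lambda(g)}I_\alpha(g)^2\le\xi/2\,.
\]
By orthogonality, $\|g-\E[g\mid S\cap\Lambda(g)]\|_2^2\le\xi$, and
conditioning on all of $\Lambda(g)$ can only decrease the error.
\qed
\end{proof}

\begin{proofof}{Lemma~\ref{lem:lipschitz}}
Put $F=f/(R\mu)$. This function is unchanged by (M1), changes by at most $2$
under (M2), and changes by at most $\|s-s'\|$ under (M3). In particular, it
is $1$-Lipschitz in each $s_j$ for the maximum norm.

Fix a set $C\subseteq[d]$ with $d-|C|\ge\xi d$, and fix the weights $s_C$.
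For each seed and each $j\notin C$ let
\[
g_j(s_j)=\E[F\mid s_C,s_j]-\E[F\mid s_C]\,,
\]
where the expectations are over the remaining weights. Put
$\Lambda_j=\Lambda(g_j)$ and $\Lambda_j^+=\Lambda^+(g_j)$, and let both sets
be empty for $j\in C$.

These sets form a steady family. Indeed, (S1) holds by
Lemma~\ref{lem:junta}, and (S2) holds because of (M1). For (S3), let $g'_j$
be the functions of a seed that is one step away. The differences $g_j-g'_j$
are orthogonal components of a function bounded by $2$ in absolute value.
Thus $\sum_j\|g_j-g'_j\|_2^2\le4$, and Lemma~\ref{lem:junta}(ii) applies to
all but at most $K$ positions.

Now draw a seed and a set $J$ of $h$ positions outside $C$. By
Lemma~\ref{lem:incompatible}, the probability that two of the lists
$(\Lambda_j)_{j\in J}$ contain compatible answers is at most
\[
\binom h2\cdot4\eta\cdot\frac{d(d-1)}{(d-|C|)(d-|C|-1)}
\le\frac{4h^2\eta}{\xi^2}=\xi\,.
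\]
Suppose this does not happen. Let $\bar s_j$ be the restriction of $s_j$ to
$\Lambda_j\times\Gamma$. A pairwise compatible family of answers meets at
most one of these lists. So changing all of $(\bar s_j)_{j\in J}$ at once
changes $F$ by at most $2$. It follows that
$\E[F\mid s_C,(\bar s_j)_{j\in J}]$ has variance at most $1$. The functions
$\E[g_j\mid\Lambda_j]$ are orthogonal components of it, and therefore
Lemma~\ref{lem:junta}(i) gives
\[
\frac1h\sum_{j\in J}\|g_j\|_2^2\le\frac1h+\xi\le2\xi\,.
\]
As $\|g_j\|_2\le1$ always holds, the mean of $\|g_j\|_2^2$ over seeds and
over $j\notin C$ is at most $3\xi$.

Finally, reveal $s_1,\dots,s_d$ in random order. For each seed, $\Var_sF$ is
the sum of the expected squares of the $d$ martingale increments, and each
increment is a function $g_j$ as above. At most $\xi d$ of the increments
have $d-|C|<\xi d$, and these contribute at most $1$ each. Averaging over
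seeds, we get $\E\Var_sF\le4\xi d$, and so
\[
\E\Var_sf\le4\xi R^2T^2=\Bigl(\frac{\delta}{2|\Gamma|}\Bigr)^2.
\]
The group $\Gamma$ permutes the points of each seed. Hence
$\E\osc_f\le2|\Gamma|\sqrt{\E\Var_sf}\le\delta$.
\qed
\end{proofof}

\subsection{Rigidity of shared values}\label{sec:rigid}

Fix a steady family. For distinct positions $j,k$, the set of \emph{shared
values} of a seed is
\[
A_{jk}(\tau,P)=\{\alpha(\pi(k,j)):\alpha\in\Lambda_j(\tau,P)\}\cap
\{\beta[j]:\beta\in\Lambda_k(\tau,P)\}\,.
\]
These are the values that both positions propose for the vertex
$\tau_{z_{jk}}$. The list of a single position may be tailored to the other
vertices of the seed. The next lemma says that shared values rarely are.

\begin{lemma}\label{lem:rigid}
There are sets $\Xi(u)\subseteq\F^m$, $u\in U$, of size at most $\ell$ such
that, for a random seed and random distinct positions $j,k$,
\[
\Pr\bigl[A_{jk}(\tau,P)\not\subseteq\Xi(\tau_{z_{jk}})\bigr]\le\eta\,.
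\]
\end{lemma}
\begin{proof}
We first show that most shared values persist under steps. We then use steps
to replace all colors but one, and finally apply Lemma~\ref{lem:cov}.

\medskip\noindent
{\bf Step 1: persistence.}
Fix $\tau$ and $(j,k)$, and let
$\mathcal A=\{(P,\nu):\nu\in A_{jk}(\tau,P)\}$. Consider the $2d$ partitions
of $\Omega$ given by the types of step. Refine the partition for the pointer
step at $k$ so that it also fixes $\pi(k,j)$. Now both $\pi(k,j)$ and
$z_{jk}$ are constant on every class of every partition.

For a class $\mathcal C$ and a value $\nu$, the \emph{density} of
$(\mathcal C,\nu)$ in a subset of $\mathcal A$ is the fraction of patterns
$P\in\mathcal C$ for which $(P,\nu)$ lies in that subset. Call
$(\mathcal C,\nu)$ \emph{rich} if its density in $\mathcal A$ is at least
$\theta$. By (S1), each class is rich for at most $K/\theta$ values.

We delete elements of $\mathcal A$ in two stages. In the first stage, delete
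$(P,\nu)$ if $(\mathcal C,\nu)$ is not rich for one of the $2d$ classes
$\mathcal C$ containing $P$. In the second stage, as long as some
$(\mathcal C,\nu)$ has positive density below $\theta^2$ in the remaining
set, delete all its elements. Let $\mathcal A'$ be what is left. We bound the
probability that a random $P$ loses a value.

For the first stage, fix a type of step. Let $\mathcal C$ be the class of
$P$, and obtain $P'$ from $P$ by a random step of this type, \emph{without}
the refinement. Given $\mathcal C$, the patterns $P$ and $P'$ are
independent. Say that a position $w$ \emph{jumps} if
$\Lambda_w(\tau,P)\not\subseteq\Lambda_w^+(\tau,P')$. Unless both $j$ and $k$
jump, $A_{jk}(\tau,P)$ is contained in
\[
\{\alpha(\pi(k,j)):\alpha\in\Lambda_j^+(\tau,P')\}\cup
\{\beta[j]:\beta\in\Lambda_k^+(\tau,P')\}\,,
\]
where $\pi$ belongs to $P$. This set has at most $2K$ elements and is
determined by $\mathcal C$ and $P'$. So the probability that it contains some
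$\nu\in A_{jk}(\tau,P)$ with $(\mathcal C,\nu)$ not rich is at most
$2K\theta$. The distribution of $(P,P')$ does not depend on $(j,k)$, and at
most $K$ positions jump by (S3). Hence, on average over $(j,k)$, both $j$ and
$k$ jump with probability at most $K^2/(d(d-1))$.

In the second stage, each $(\mathcal C,\nu)$ is treated at most once, and
only if it is rich. So each partition affects at most a
$(K/\theta)\theta^2$-fraction of the patterns.

Summing over the $2d$ partitions, the probability over $P$ and $(j,k)$ that
$P$ loses a value is at most
\begin{equation}\label{eq:loss}
\frac{2K^2}{d-1}+6dK\theta\le\frac\eta2\,.
\end{equation}

\medskip\noindent
{\bf Step 2: replacing the colors.}
Let $(P,\nu)\in\mathcal A'$, where $P=(\kappa,\pi)$. Put $O=\im\kappa$ and
$z=z_{jk}(P)$. We claim that there is $P^*=(\kappa^*,\pi^*)$ with
\begin{equation}\label{eq:star}
(P^*,\nu)\in\mathcal A\,,\qquad z_{jk}(P^*)=z\,,\qquad
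\im\kappa^*\cap O=\{z\}\,.
\end{equation}
From any pattern $P'$ with $(P',\nu)\in\mathcal A'$, a random step of any
refined type stays in $\mathcal A'$ with probability at least $\theta^2$. So
we can take a step that stays in $\mathcal A'$ and avoids any given event of
smaller probability. We do this in three rounds.
\begin{enumerate}
\item Take a bag step at each position so that all redrawn colors lie outside
  $O$. The event to avoid has probability at most
  $t|O|/D\le dt^2/D<\theta^2$. Afterwards each bag has at most $d$ entries
  with a color in $O$.
\item Take a refined pointer step at each position so that all redrawn
  pointers point to colors outside $O$. The event to avoid has probability at
  most $d^2/t<\theta^2$. Afterwards only $\pi(k,j)$ points to a color in $O$.
\item Repeat the first round. Afterwards only the entry to which $\pi(k,j)$
  points has a color in $O$, and this color is $z$.
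\end{enumerate}
The resulting pattern satisfies \eqref{eq:star}.

\medskip\noindent
{\bf Step 3: global lists.}
For $(j,k,P)$ and a vertex $u$ of color $z=z_{jk}(P)$, let
\[
p_{j,k,P,u}(\nu)=\Pr\nolimits_\tau[\nu\in A_{jk}(\tau,P)\mid\tau_z=u]\,.
\]
These numbers sum to at most $K$ over $\nu$. Let $\Xi(u)$ consist of the
values $\nu$ with $p_{j,k,P,u}(\nu)\ge\lambda_1$ for at least one such triple
$(j,k,P)$. Then $|\Xi(u)|\le d^2|\Omega|K/\lambda_1\le\ell$.

Fix $(j,k)$ and patterns $P,P^*$ with $z_{jk}(P)=z_{jk}(P^*)=z$ and
$\im\kappa\cap\im\kappa^*=\{z\}$. Condition on $\tau_z=u$, and write $p,p^*$
for the two corresponding functions. By (S2), the sets $A_{jk}(\tau,P)$ and
$A_{jk}(\tau,P^*)$ now depend on disjoint sets of colors. By
Lemma~\ref{lem:cov} and the Cauchy--Schwarz inequality, the probability that
they have a common value outside $\Xi(u)$ is at most
\[
\sum_{\nu\notin\Xi(u)}\Bigl(p(\nu)p^*(\nu)+\lambda\sqrt{p(\nu)p^*(\nu)}\Bigr)
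\le\lambda_1K+\lambda K\le2\lambda_1K\,.
\]
Apply Step~2 and a union bound over $P^*$. For each $(j,k,P)$, the
probability over $\tau$ that a value outside $\Xi(\tau_z)$ survives the
deletions is at most $2\lambda_1K|\Omega|=\eta/2$. Together with
\eqref{eq:loss}, this proves the lemma.
\qed
\end{proof}

\begin{proofof}{Lemma~\ref{lem:incompatible}}
Take the sets $\Xi(u)$ from Lemma~\ref{lem:rigid}. The colors $z_{jk}$ and
$z_{kj}$ come from different bags, so they are independent and uniform. They
coincide with probability $1/D\le\eta$. Otherwise
$(\tau,\{z_{jk},z_{kj}\})$ is a uniform edge of $\mathcal E$, and a
compatible pair yields values in $A_{jk}$ and $A_{kj}$ that satisfy its
equation. Except with probability $2\eta$, all such values lie in
$\Xi(\tau_{z_{jk}})$ and $\Xi(\tau_{z_{kj}})$, respectively. Since $y$ is
sound, these two sets contain a satisfying pair with probability at
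most~$\eta$.
\qed
\end{proofof}

\subsection{Tightness of the analysis}

The ratios in Theorem~\ref{thm:main} are attained in polynomial time by the
algorithms of~\cite{KPT20,LP19}. The degree is optimal up to the constant
$c$: our instances have $O(n)$ edges, and the hierarchy is exact once its
degree is a sufficiently large multiple of the number of variables. The bound
in Theorem~\ref{thm:query} is likewise optimal up to a constant factor, since
$n$ lists describe the whole instance.

\end{document}
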